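\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\XX{{\mathbb X}}
\def\ce{\mathcal{E}}
\def\cu{\mathcal{U}}
\def\cv{\mathcal{V}}
\def\cx{\mathcal{X}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\interior}{\operatorname{interior}}

\begin{document}

\title{Baire ergodicity without non-singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

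\begin{abstract}
Pinheiro proved that, for a transitive and non-singular continuous map, the upper Birkhoff average of every bounded Borel function is constant on a residual set. We determine when non-singularity can be dropped. It is superfluous for $C^1$ maps of manifolds, although a transitive smooth map may collapse open sets. The class $C^1$ is sharp: every torus of dimension at least two carries a transitive map, differentiable everywhere and with bounded derivative, for which the conclusion fails for the indicator function of a compact set. For arbitrary continuous maps of Polish spaces we give a necessary and sufficient condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Birkhoff averages along a generic orbit of a transitive map often diverge. Their upper limit can nevertheless be the same for all generic points. For continuous observables this is well understood, and no hypothesis besides transitivity is needed: see Winkler \cite{Wi} and Hou, Lin and Tian \cite{HLT}, and see \cite{CV,CCSV} for the related question of the genericity of historic behavior.

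For Borel observables, such as the indicator functions that measure frequencies of visits, one needs a zero-one law saying that invariant Borel sets are meager or residual. For transitive homeomorphisms this law is classical (\cite{Ox}, \cite[Theorem 8.46]{Ke}). Pinheiro \cite{Pi} named the property Baire ergodicity, proved it for transitive maps under which meager sets have meager pre-images, and made it the basis of a theory of topological attractors. This hypothesis, called non-singularity, was added to the results of \cite{Pi} on attractors after Minkov, Okunev and Shilin \cite{MOS} found examples of attractors whose interior is not invariant. Those examples do not decide whether the zero-one law for transitive maps needs it.

The question is not vacuous, even for smooth maps. Every $C^1$ robustly transitive endomorphism with a critical point is a limit of transitive maps that collapse an open set to a set of lower dimension (see the introduction of \cite{LPPR}). For such a map almost all the information is carried by a meager set, since every dense orbit falls into the forward images of the collapsed set and stays there.

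We show that the answer depends on the regularity of the map, and that it changes exactly at the continuity of the derivative. A $C^1$ map can lower the dimension of an open set only finitely many times, and this is enough to restore the zero-one law. A map that is merely differentiable can keep collapsing forever, and then different generic orbits may never meet.

\section{Statement of main results}

Let $\XX$ be a Polish space and $f:\XX\circlearrowleft$ a continuous map. A property holds {\bf\em generically} on an open set $O$ if the points of $O$ where it fails form a meager set. A continuous map between Polish spaces is {\bf\em non-singular} if pre-images of meager sets are meager, and {\bf\em singular} otherwise. We say that $f$ is {\bf\em transitive on $O$} if for all nonempty open sets $U,V\subset O$ there is $n\ge0$ with $f^n(U)\cap V\neq\emptyset$, and that $f$ is {\bf\em transitive} if this holds for $O=\XX$. A set $A$ is {\bf\em invariant} if $f^{-1}(A)=A$. The map is {\bf\em Baire ergodic on $O$} if each invariant Borel set is either meager in $O$ or residual in $O$.

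The {\bf\em upper average} of $\varphi:\XX\to\RR$ and the {\bf\em frequency of visits} to $K\subset\XX$ are
$$\varphi^+(x)=\limsup_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x))\in[-\infty,+\infty]
\quad\text{and}\quad \tau_x(K)=(\mathbf 1_K)^+(x).$$
Our starting point is the first main theorem of \cite{Pi}.

\begin{theorem}[Pinheiro {\cite[Theorem A]{Pi}}]
If $f$ is a transitive, non-singular, continuous map of a compact metric space, then $\varphi^+$ is generically constant for every bounded Borel function $\varphi$.
\end{theorem}

Theorem~\ref{A} removes non-singularity for all $C^1$ maps. Manifolds are finite-dimensional and second countable. They need not be compact and may have boundary.

\begin{maintheorem}\label{A}
Let $f:M\circlearrowleft$ be a $C^1$ map of a manifold. If $f$ is transitive, then it is Baire ergodic, and for every Borel function $\varphi:M\to\RR$ there is $\gamma\in[-\infty,+\infty]$ such that
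$$\limsup_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x))=\gamma$$
for a residual set of points $x\in M$. More generally, the same conclusions hold on every nonempty open set $O\subset M$ on which $f$ is transitive.
\end{maintheorem}

Nothing is assumed about the critical set. The last sentence applies to the interior of any $\omega$-limit set, and so to the interior of any transitive attractor.

One would like to remove non-singularity for all continuous maps. Theorem~\ref{B} shows that this is impossible, already for differentiable Lipschitz maps of a surface, and that the averages can then be completely arbitrary.

\begin{maintheorem}\label{B}
There exist a transitive map $f:\TT^2\circlearrowleft$, differentiable at every point and with bounded derivative, and an open annulus $B^\circ\subset\TT^2$ with the following properties.
\begin{enumerate}
\item There is a residual subset $G$ of $B^\circ$ whose points have pairwise disjoint forward orbits. For every bounded Borel function $\xi:B^\circ\to\RR$ there is a bounded Borel function $\varphi:\TT^2\to\RR$ such that
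$$\lim_{n\to+\infty}\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x))=\xi(x)\quad\text{for every }x\in G.$$
\item Given disjoint closed discs $Q_0,Q_1\subset B^\circ$ and $0<\varepsilon<1$, there is a compact set $K$ such that $\tau_x(K)=1$ for generic $x\in Q_0$ and $\tau_x(K)\le\varepsilon$ for generic $x\in Q_1$.
\end{enumerate}
Consequently, for every $d\ge2$, there are a transitive differentiable map of $\TT^d$ with bounded derivative and a compact set whose frequency of visits is not generically constant.
\end{maintheorem}

The dimension and the type of observable in Theorem~\ref{B} are also sharp. There is no such example on the circle or on the interval, and there is none, on any Polish space, with an open set in place of $K$ (Section~\ref{SecSharp}). We do not claim that every manifold of dimension at least two carries an example.

Our last result gives the condition that replaces ``transitive and non-singular'' in full generality. Two nonempty open sets $U,V\subset\XX$ are {\bf\em coupled} by $f$ if there are $m,n\ge0$, a nonempty Polish space $Z$, and non-singular continuous maps $\pi_1:Z\to U$ and $\pi_2:Z\to V$ such that
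$$f^m\circ\pi_1=f^n\circ\pi_2.$$

\begin{maintheorem}\label{C}
Let $f:\XX\circlearrowleft$ be a continuous map of a Polish space and $O\subset\XX$ a nonempty open set. The following statements are equivalent.
\begin{enumerate}
\item $\varphi^+$ is generically constant on $O$ for every Borel function $\varphi:\XX\to\RR$.
\item $x\mapsto\tau_x(A)$ is generically constant on $O$ for every Borel set $A$.
\item $f$ is Baire ergodic on $O$.
\item Any two nonempty open subsets of $O$ are coupled by $f$.
\end{enumerate}
\end{maintheorem}

The equivalence of the first three items is essentially in \cite[Section 3]{Pi}, where Baire ergodicity is also characterized for non-singular maps. Item (4) is the new one. It contains Pinheiro's theorem: if $f$ is non-singular and $Z=U\cap f^{-m}(V)$ is nonempty, take $n=0$, $\pi_1$ the inclusion and $\pi_2=f^m|_Z$.

\subsection{Organization of the text}
Section~\ref{SecErg} relates couplings to invariant sets and studies the rank of the iterates of a $C^1$ map. In Section~\ref{SecSpace} we build a complete metric space of differentiable maps of the torus and describe its generic element. The main theorems are proved in Section~\ref{SecProofs}. The Appendix provides the bump function used in Section~\ref{SecSpace}.

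\section{Baire ergodicity for singular maps}\label{SecErg}

\subsection{Couplings and invariant sets}
Here $f:\XX\circlearrowleft$ is a continuous map of a Polish space. We use Lusin's separation theorem: of two disjoint analytic sets, the first is contained in a Borel set that misses the second \cite[Theorem 14.7]{Ke}. The small sets in the proof below are the category analogue of Arveson's marginally null sets \cite{Ar}.

\begin{Proposition}\label{PropCoupling}
Two nonempty open sets $U,V\subset\XX$ are coupled by $f$ if and only if no invariant Borel set is residual in $U$ and meager in $V$.
\end{Proposition}

\begin{proof}
Suppose that $U$ and $V$ are coupled and that $A$ is invariant. Then $\pi_1^{-1}(A)=\pi_2^{-1}(A)$. If $A$ were residual in $U$ and meager in $V$, this set would be both residual and meager in $Z$, which is impossible.

Now suppose that $U$ and $V$ are not coupled. Call a subset of $\XX\times\XX$ \emph{small} if it is contained in $(F_1\times\XX)\cup(\XX\times F_2)$ for some meager sets $F_1,F_2$. Fix $m,n\ge0$ and consider the Polish space
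$$R_{m,n}=\{(u,v)\in U\times V\,;\,f^m(u)=f^n(v)\}.$$
Let $R'$ be the union of its small relatively open subsets. By the Lindel\"of property $R'$ is small. The set $Z=R_{m,n}\setminus R'$ is closed in $R_{m,n}$. It has no nonempty small relatively open subset: if $W$ is open in $R_{m,n}$ and $W\cap Z$ is small, then $W$ is small and so $W\subset R'$.

Let $\pi_1,\pi_2$ be the coordinate projections of $Z$. If $F\subset\XX$ is closed and nowhere dense, then $\pi_i^{-1}(F)$ is closed and small, hence nowhere dense in $Z$. Thus $\pi_1$ and $\pi_2$ are non-singular. As $U$ and $V$ are not coupled, $Z=\emptyset$. So every $R_{m,n}$ is small.

It follows that there are dense $G_\delta$ subsets $G_1$ of $U$ and $G_2$ of $V$ with $f^m(G_1)\cap f^n(G_2)=\emptyset$ for all $m,n\ge0$. Write $[Y]=\bigcup_{m,n\ge0}f^{-n}(f^m(Y))$ for the smallest invariant set containing $Y$. It is analytic when $Y$ is Borel. Put $A_0=G_1$, which misses $[G_2]$. If a Borel set $A_k$ misses $[G_2]$, then so does $[A_k]$, and the separation theorem gives a Borel set $A_{k+1}\supset[A_k]$ that misses $[G_2]$. The set $A=\bigcup_kA_k=\bigcup_k[A_k]$ is Borel and invariant. It contains $G_1$ and misses $G_2$.
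\end{proof}

\subsection{The minimal rank}
The next lemma is the only place where continuity of the derivative is used. An extremal rank of the iterates also appears in \cite{LPPR}, where it serves to construct a dominated splitting.

\begin{Lemma}\label{LemRank}
Let $f:M\circlearrowleft$ be a $C^1$ map that is transitive on a nonempty open set $O$. There is a nonempty embedded $C^1$ submanifold $\Sigma$ with the following property. Given nonempty open sets $U\subset O$ and $\Sigma'\subset\Sigma$, there are a nonempty open set $U'\subset U$ and $m\ge0$ such that $f^m(U')\subset\Sigma'$ and $f^m:U'\to\Sigma$ is an open map.
\end{Lemma}

\begin{proof}
Replacing $O$ by $O\setminus\partial M$, and attaching a collar to $M$ in the target, we may disregard the boundary. Let
$$r=\min\Big\{\max_{x\in W}\rank Df^k(x)\,;\,k\ge0,\ W\subset O\text{ open and nonempty}\Big\},$$
and choose $k$ and $W$ attaining this minimum. The rank is lower semicontinuous, so after shrinking $W$ it equals $r$ on all of $W$. By the constant rank theorem, after shrinking $W$ again, $\Sigma=f^k(W)$ is an embedded submanifold of dimension $r$.

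Given $U$ and $\Sigma'$, the set $W'=W\cap f^{-k}(\Sigma')$ is open and nonempty. By transitivity $U_1=U\cap f^{-j}(W')\ne\emptyset$ for some $j\ge0$. Put $m=j+k$. Then $f^m$ is a $C^1$ map of $U_1$ into $\Sigma'$, so its rank on $U_1$ is at most $r$. By the minimality of $r$, the rank equals $r$ at some point of $U_1$, and hence on a nonempty open set $U'\subset U_1$. Thus $f^m:U'\to\Sigma$ is a submersion, and submersions are open.
\end{proof}

\begin{Example}[A smooth transitive singular map]
Let $\TT=\RR/\ZZ$ and let $\alpha$ be irrational. Consider $f(x,y)=(3x,g(x,y))$ on $\TT^2$, where $g$ is smooth, $g(x,y)=y+\alpha$ for $0\le x\le1/3$, and $g$ is constant on a square $Q$ outside this strip. As $f(Q)$ is a segment, $f$ is singular.

Every nonempty open set contains a horizontal segment, so one of its iterates contains the graph of a continuous function $u:[0,1]\to\TT$. The points
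$$f^n\big(3^{-n}x,u(3^{-n}x)\big)=\big(x,u(3^{-n}x)+n\alpha\big)$$
accumulate on all of $\{x\}\times\TT$. Hence $f$ is transitive and Theorem~\ref{A} applies. The set $A=\bigcup_{n\ge1}f^n(Q)$ is meager, and yet $\tau_x(A)=1$ generically. This cannot happen for a non-singular map.
\end{Example}

\section{A space of differentiable singular maps}\label{SecSpace}

We start from a map that collapses an annulus to a point. We perturb it by bumps that are differentiable but locally constant on a dense open set, so that there is always room for a further bump. We then apply Baire's theorem to the closure of the resulting family.

\subsection{The initial map}
Define $b_0:\TT\circlearrowleft$ by $b_0(t)=0$ for $t\in[2/5,3/5]$ and $b_0(t)=5t$ otherwise. Let $\psi$ be an orientation preserving $C^1$ homeomorphism of $\TT$ with $\psi(t)=t|t|$ near $0$ and $\psi'>0$ elsewhere. Put
$$b=\psi\circ b_0\circ\psi^{-1}\quad\text{and}\quad J=\psi([2/5,3/5]).$$
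The map $b$ is $C^1$. Indeed, $b(x)=25x$ near $0$, the map $\psi^{-1}$ is $C^1$ away from $0$, and $\psi\circ b_0$ is $C^1$ because $b_0$ sends its two corners to $0$.

Let $\theta:\TT\to[0,1]$ be a smooth function that vanishes exactly on $J$ and equals $1$ on $\psi([0,1/5])$. Define the $C^1$ map $f_0:\TT^2\circlearrowleft$ by
$$f_0(x,y)=\big(b(x),\,\theta(x)\sin2\pi y\big).$$
We write
$$p=(0,0),\qquad\Gamma=\TT\times\{0\},\qquad B=J\times\TT,\qquad B^\circ=\interior(B).$$
Then $f_0(B)=\{p\}$, $f_0(p)=p\notin B$ and $f_0(\Gamma)\subset\Gamma$.

The {\bf\em entering set} $\ce=\bigcup_{n\ge0}f_0^{-n}(B^\circ)$ is an open union of vertical circles. It is dense, since multiplication by $5$ eventually maps every arc onto $\TT$. In particular $\ce\cap\Gamma$ is dense in $\Gamma$. For $z\in\ce$, let $\nu(z)$ be the least $n\ge0$ with $f_0^n(z)\in B^\circ$, and define the {\bf\em entry map}
$$e:\ce\to B^\circ,\qquad e(z)=f_0^{\nu(z)}(z).$$
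The iterates of $z$ before time $\nu(z)$ lie outside $B$, because $f_0(\partial B)=\{p\}$. Hence $\nu$ is locally constant, and so bounded on compact subsets of $\ce$, and $e$ is continuous. The Jacobian of $f_0$ is nonzero on a dense open subset of $\TT^2\setminus B$, so $e$ is non-singular. Therefore
\begin{equation}\label{EqEntry}
e^{-1}(Y)\text{ is open and dense in }\ce\text{ whenever }Y\text{ is open and dense in }B^\circ.
\end{equation}

Finally, regarding $\psi$ as a homeomorphism of $[0,1]$, define $H:[0,1]^2\circlearrowleft$ by
$$H(x,y)=\Big(\psi\big(\psi^{-1}(x)/5\big),\,\tfrac1{2\pi}\arcsin y\Big).$$
This is an inverse branch of $f_0$, that is, $f_0\circ H$ is the identity modulo $\ZZ^2$. Its image misses $B$, and $H^n\to(0,0)$ uniformly.

\subsection{Admissible maps}
Let $s$ be the function given by Lemma~\ref{LemStair} in the Appendix. If $D\subset\TT^2$ is a closed disc with center $w$ and radius $\rho$, put $\chi_D(z)=s(\dist(z,w)/\rho)$. This function is differentiable with bounded derivative, takes values in $[0,1]$, equals $1$ near $w$, vanishes outside $D$, and is locally constant on a dense open set.

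The differentiable maps $u:\TT^2\to\RR^2$ with $\|u\|=\sup|u|+\sup|Du|<\infty$ form a Banach space, by the mean value inequality. We consider maps $f_0+u:\TT^2\circlearrowleft$ with $u=0$ outside $B^\circ$, and we measure their distance by this norm. All these maps have the same entering set and the same entry map.

\begin{Definition}[Admissible maps]
A map $g=f_0+\sum_{i=1}^k\chi_{D_i}v_i$, where $v_i\in\RR^2$ and the $D_i\subset B^\circ\setminus\Gamma$ are closed discs, is {\bf\em admissible} if
\begin{enumerate}
\item[(A1)] $g(B)\subset\Gamma\cup C$, where $C\subset\ce$ is a finite union of compact segments;
\item[(A2)] $g^T(B)\subset\Gamma$ for some $T\ge1$.
\end{enumerate}
\end{Definition}

The map $f_0$ is admissible. An admissible map $g$ has the following properties.
\begin{itemize}
\item It is Lipschitz, $g(\Gamma)\subset\Gamma$, and $g=p$ on a neighborhood of $\Gamma\cap B$ in $B$.
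\item Its set of {\bf\em plateau points} $\Pl(g)=\{w\in B^\circ\,;\,g\text{ is constant near }w\}$ is open and dense in $B^\circ$.
\item Each compact subset of $\ce$ is mapped into $\Gamma$ by some iterate of $g$.
\item The set $N_g=\Gamma\cup\bigcup_{j\ge1}g^j(B)$ is compact and forward invariant. It lies in finitely many Lipschitz curves, so it is nowhere dense.
\end{itemize}

\begin{Lemma}\label{LemTest}
Let $g$ be admissible and let $D\subset B^\circ\setminus\Gamma$ be a closed disc on which $g$ has a constant value $P$. Let $v\in\RR^2$ and $\sigma=\{P+tv\,;\,0\le t\le1\}$. Suppose that either $\sigma\subset\Gamma$, or $\sigma\subset\ce$ and $g^j(\sigma)\cap D=\emptyset$ for all $j\ge0$. Then $h=g+\chi_Dv$ is admissible.
\end{Lemma}

\begin{proof}
We have $h(D)\subset\sigma$ and $h=g$ outside $D$, which gives (A1). In both cases the $g$-orbit of $\sigma$ misses $D$, so it is also the $h$-orbit of $\sigma$, and $g^{T'}(\sigma)\subset\Gamma$ for some $T'$. Let $z\in B$ and let $T$ be given by (A2) for $g$. If the $h$-orbit of $z$ misses $D$ at the times $0,\dots,T-1$, then $h^T(z)=g^T(z)\in\Gamma$. Otherwise it is in $\sigma$ at some time at most $T$. Thus $h^{T+T'}(B)\subset\Gamma$.
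\end{proof}

\subsection{Steering an orbit}
Fix an admissible map $g$ and a compact nowhere dense set $N\supset N_g$ with $g(N)\subset N$. A {\bf\em stage} is a triple $(h,S,w)$ in which $h$ is admissible, $S\subset B^\circ\setminus N$ is compact, $h=g$ outside $S$, and $w\in\Pl(g)\setminus(N\cup S)$. Note that $h=g$ on $N$ and near $w$.

\begin{Lemma}[One step]\label{LemStep}
Let $(h,S,w)$ be a stage and $\varepsilon>0$. For every small enough closed disc $D$ centered at $w$ there is a stage $(h',S\cup D,w')$ such that
$$h'=h\text{ outside }D,\qquad\|h'-h\|<\varepsilon,\qquad h'(w)\in\ce,\qquad w'=e(h'(w)).$$
If $g(w)\in\Gamma$, we may also require that $g(w')=p$.
\end{Lemma}

\begin{proof}
Let $D\subset B^\circ\setminus(N\cup S)$ be so small that $h=g(w)$ on $D$. Let $D_1\subset D$ be a concentric closed disc on which $\chi_D=1$.

If $g(w)\in\ce$, put $v=0$. Otherwise $g(w)\in\Gamma$ by (A1), and we choose a horizontal vector $v$ with $g(w)+v\in\ce\cap\Gamma$ and $\|\chi_Dv\|<\varepsilon/2$. In both cases $h_1=h+\chi_Dv$ is admissible, by Lemma~\ref{LemTest}. It equals $g$ on $N$, and it has the constant value $P=g(w)+v\in N\cap\ce$ on $D_1$.

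Take a closed disc $Q\subset\ce$ centered at $P$, and $T'$ with $h_1^{T'}(Q)\subset\Gamma$. The $h_1$-orbit of $P$ lies in $N$, so it misses the compact set $S\cup D$. After shrinking $Q$, the sets $h_1^j(Q)$ with $j\le T'$ miss $S\cup D$. The later ones lie in $\Gamma$, so
$$h_1^j(Q)\cap(S\cup D)=\emptyset\quad\text{for all }j\ge0.$$
By \eqref{EqEntry} there are points $z\in Q$, arbitrarily close to $P$, with $w':=e(z)\in\Pl(g)\setminus N$. Choose one with $\|\chi_{D_1}\cdot(z-P)\|<\varepsilon/2$ and put $h'=h_1+\chi_{D_1}\cdot(z-P)$. This map is admissible by Lemma~\ref{LemTest}, and $h'(w)=z$. As $w'$ is on the $h_1$-orbit of $z$, it lies outside $S\cup D$.

If $g(w)\in\Gamma$, then $P\in\Gamma$ and so $e(P)\in\Gamma\cap B^\circ$. Hence $g(e(z))=p$ when $z$ is close enough to $P$.
\end{proof}

Start from a stage $(g,\emptyset,w_0)$ and apply Lemma~\ref{LemStep} $k$ times. We obtain points $w_0,\dots,w_k$ and a stage $(h,S,w_k)$, with $h$ as close to $g$ as we wish. We call this a {\bf\em chain}. Each disc misses the earlier ones, so the value given to $w_i$ in its step is not changed afterwards. Hence $w_0,\dots,w_k$ are the consecutive visits to $B$ of the $h$-orbit of $w_0$. They occur at the times
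\begin{equation}\label{EqTimes}
t_0=0,\qquad t_{i+1}=t_i+1+\nu(h(w_i)).
\end{equation}
Since $h(N)\subset N$ and $w_k\notin N$, we also have
\begin{equation}\label{EqOffN}
h^t(w_0)\notin N\quad\text{for }0\le t\le t_k.
\end{equation}

\begin{Lemma}[Connecting open sets]\label{LemConnect}
Let $g$ be admissible and let $O,O'\subset\TT^2$ be nonempty open sets. There are admissible maps, arbitrarily close to $g$, under which some point of $O$ has an iterate in $O'$.
\end{Lemma}

\begin{proof}
Choose $q=(q_1,q_2)\in(0,1)^2$ representing a point of $O'\cap\ce$, and let $\sigma=\{q_1\}\times[0,q_2]\subset\ce$. Put $N=N_g\cup\bigcup_{j\ge0}g^j(\sigma)$. Since $\sigma$ is eventually mapped into $\Gamma$, this set is compact, nowhere dense and forward invariant. By \eqref{EqEntry} there is $z_0\in O\cap\ce$ with $w_0=e(z_0)\in\Pl(g)\setminus N$. We build a chain from $w_0$.

Let $C$ and $T$ be given by (A1) and (A2) for $g$. We claim that, if the total perturbation is small enough, then $g(w_k)\in\Gamma$ for some $k\le T$. Let $C'\subset\ce$ be a compact neighborhood of $C$, and let $\nu_0$ bound $\nu$ on $C'$. Suppose that $g(w_i)\notin\Gamma$ for all $i<T$, and let $h$ be the map obtained after $T$ steps. Then $g(w_i)\in C$, so $h(w_i)\in C'$ for $i<T$. By \eqref{EqTimes},
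$$T\le t_T\le T(\nu_0+1).$$
We have $g^t(w_0)\in\Gamma$ for all $t\ge T$. So $w_T=h^{t_T}(w_0)$ is close to $\Gamma$, and then $g(w_T)=p\in\Gamma$. The smallness required here depends only on $g$, so it can be fixed in advance. This proves the claim.

One more step, using the last sentence of Lemma~\ref{LemStep}, gives a stage $(h,S,w)$ with $g(w)=p$ and with $w$ on the $h$-orbit of $z_0$. Choose closed discs $D_1\subset D\subset B^\circ\setminus(N\cup S)$ centered at $w$, with $h=p$ on $D$ and $\chi_D=1$ on $D_1$. For $n\ge1$ write $H^n(q)=(x_n,y_n)$ and put
$$h_1=h+\chi_D\cdot(x_n,0),\qquad h_2=h_1+\chi_{D_1}\cdot(0,y_n).$$
By Lemma~\ref{LemTest} the map $h_1$ is admissible, and it has the constant value $(x_n,0)$ on $D_1$. The segment from $(x_n,0)$ to $(x_n,y_n)$ is $H^n(\sigma)$, which lies in $\ce$. Its $h_1$-orbit consists of $H^n(\sigma),\dots,H(\sigma)$, which miss $B$, followed by subsets of $N$. So this orbit misses $D_1$, and $h_2$ is admissible as well.

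The earlier visits of $z_0$ to $B$ lie in $S$, so $w$ is still on the $h_2$-orbit of $z_0$. Moreover $h_2^{n+1}(w)=q\in O'$. Finally, $\|h_2-h\|\to0$ as $n\to+\infty$.
\end{proof}

Let $\cx$ be the closure of the set of admissible maps. It is a complete metric space. Its elements are differentiable, have bounded derivative, and map $\Gamma$ into itself. For closed discs $V,W\subset B^\circ$ and $L\ge1$, consider the open subsets
\begin{align*}
\cu(V,W,L)&=\{f\in\cx\,;\,f^m(W)\cap V=\emptyset\text{ for }0\le m\le L\},\\
\cv(V,W,L)&=\{f\in\cx\,;\,\exists\,w\in W\text{ with }f^m(w)\notin f^n(V)\text{ for }0\le m,n\le L\}.
\end{align*}

\begin{Lemma}[Separating orbits]\label{LemSeparate}
The set $\cu(V,W,L)$ is contained in the closure of $\cv(V,W,L)$.
\end{Lemma}

\begin{proof}
It suffices to approximate an admissible $g\in\cu(V,W,L)$. Take $N=N_g$ and $w_0\in W\cap\Pl(g)\setminus N$. Build a chain from $w_0$, with perturbations so small that all its maps belong to $\cu(V,W,L)$, and stop at the first $k$ with $t_k\ge L$. For $i<k$, the point $w_i$ is the iterate of order $t_i<L$ of $w_0\in W$ under the current map. Thus $w_i\notin V$, and we can take the disc at $w_i$ disjoint from $V$.

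The final map $h$ equals $g$ on $V\cup N$, so $h^n(V)\subset N$ for all $n\ge1$. For $m\le L$, the point $h^m(w_0)$ is not in $N$, by \eqref{EqOffN}. It is not in $V$ either, because $h\in\cu(V,W,L)$. Hence $h\in\cv(V,W,L)$.
\end{proof}

\subsection{Generic maps}
Fix a countable family $\mathfrak D$ of closed discs whose interiors form a basis of $\TT^2$.

\begin{Proposition}\label{PropGeneric}
A generic $f\in\cx$ has the following properties.
\begin{enumerate}
\item[(G1)] $f$ is transitive.
\item[(G2)] For every nonempty open set $O$ and every $k\ge2$, there are $z\in O$ and $n\ge1$ with $\dist(f^j(z),\Gamma)<1/k$ for $n\le j<kn$.
\item[(G3)] For all disjoint closed discs $Q,Q'\subset B^\circ$ and all $L\ge1$, there is $V\in\mathfrak D$, $V\subset Q$, such that $Q'\cap f^{-m}(f^n(V))$ is nowhere dense for $0\le m,n\le L$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $D,D'\in\mathfrak D$, the maps under which an interior point of $D$ has an iterate in the interior of $D'$ form an open subset of $\cx$. It is dense by Lemma~\ref{LemConnect}. This gives (G1).

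For fixed $O$ and $k$, the condition in (G2) is open. Every admissible map satisfies it, because such a map eventually sends each point of $\ce$ into $\Gamma$. Letting $O$ range over a countable basis gives (G2).

For $D\in\mathfrak D$ and $j\ge1$, the condition $D\not\subset f^j(B)$ is open and holds for every admissible map. So, for generic $f$, all the sets $f^j(B)$ with $j\ge1$ are nowhere dense. By Lemma~\ref{LemSeparate}, each set $\cu(V,W,L)\setminus\cv(V,W,L)$ is nowhere dense in $\cx$. So a generic $f$ belongs to none of these sets with $V,W\in\mathfrak D$.

Let $f$ have these two properties, and let $Q,Q',L$ be given. Choose $V\in\mathfrak D$ inside $Q\setminus\bigcup_{j=1}^Lf^j(B)$. For every $W\in\mathfrak D$ with $W\subset Q'$ we have $f\in\cu(V,W,L)$, and therefore $f\in\cv(V,W,L)$. Thus the closed set $Q'\cap\bigcup_{m,n\le L}f^{-m}(f^n(V))$ contains no disc of $\mathfrak D$. This gives (G3).
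\end{proof}

\section{Applications and proofs of the main theorems}\label{SecProofs}

\begin{proof}[\bf Proof of Theorem~\ref{C}]
Clearly (1) implies (2). If $A$ is invariant then $\tau_x(A)=\mathbf 1_A(x)$, so (2) implies (3).

Assume (3) and let $\varphi$ be a Borel function. Then $\varphi^+$ is Borel and $\varphi^+\circ f=\varphi^+$. So each set $\{\varphi^+\le c\}$, with $c$ rational, is meager or residual in $O$. Let $\gamma\in[-\infty,+\infty]$ be the infimum of those $c$ for which it is residual. Then $\varphi^+=\gamma$ generically on $O$, which is (1).

Borel sets have the Baire property. Hence a Borel set is neither meager nor residual in $O$ exactly when it is residual in one nonempty open subset of $O$ and meager in another. The equivalence of (3) and (4) now follows from Proposition~\ref{PropCoupling}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
By Theorem~\ref{C}, it suffices to couple two given nonempty open sets $U,V\subset O$. Let $\Sigma$ be as in Lemma~\ref{LemRank}. There are a nonempty open set $U'\subset U$ and $m\ge0$ such that $f^m:U'\to\Sigma$ is open. Apply the lemma again, to $V$ and $\Sigma'=f^m(U')$. We get a nonempty open set $V'\subset V$ and $n\ge0$ such that $f^n:V'\to\Sigma$ is open and $f^n(V')\subset f^m(U')$. Then
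$$Z=\{(u,v)\in U'\times V'\,;\,f^m(u)=f^n(v)\}$$
is a nonempty Polish space. If $U''\subset U'$ and $V''\subset V'$ are open, the first projection of $Z\cap(U''\times V'')$ is $U''\cap f^{-m}(f^n(V''))$. This set is open, because $f^n(V'')$ is open in $\Sigma$. The same holds for the second projection. Both projections are thus continuous and open, hence non-singular, and they couple $U$ and $V$.
\end{proof}

The argument uses only that compositions of iterates are iterates. It therefore extends the classical zero-one law from groups of homeomorphisms to semigroups of $C^1$ maps.

\begin{Corollary}
Let $\mathscr S$ be a semigroup of $C^1$ maps of a manifold $M$. Suppose that for all nonempty open sets $U,V$ there is $g\in\mathscr S$ with $g(U)\cap V\ne\emptyset$. Then every Borel set $A$ with $g^{-1}(A)=A$ for all $g\in\mathscr S$ is meager or residual.
\end{Corollary}

\begin{proof}
Replace the iterates of $f$ by the elements of $\mathscr S$ in Lemma~\ref{LemRank}, in the proof above, and in the first paragraph of the proof of Proposition~\ref{PropCoupling}.
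\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Let $f\in\cx$ satisfy (G1), (G2) and (G3). The points with dense orbit form a dense $G_\delta$ set. They are not eventually periodic, and their orbits miss $\Gamma$.

\smallskip
\emph{Item (1).} Let $Q,Q'\in\mathfrak D$ be disjoint discs in $B^\circ$ and let $L\ge1$. Denote by $\mathfrak V(Q,Q',L)$ the family of all discs $V$ that satisfy the conclusion of (G3). Applying (G3) to the discs inside $Q$, we see that the interiors of the members of this family cover a dense open subset of $Q$. Hence the following sets are closed and nowhere dense:
$$Q\setminus\bigcup_{V\in\mathfrak V(Q,Q',L)}\interior(V),\qquad
Q'\cap f^{-m}(f^n(V))\quad\big(V\in\mathfrak V(Q,Q',L),\ m,n\le L\big).$$
Let $G$ be the set of points of $B^\circ$ that have dense orbit and lie in none of these sets, for any $Q,Q',L$. It is a dense $G_\delta$ subset of $B^\circ$.

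Suppose that $x\ne x'$ are in $G$ and $f^n(x)=f^m(x')$. Choose disjoint discs $Q\ni x$ and $Q'\ni x'$ of $\mathfrak D$ inside $B^\circ$, and $L\ge\max\{m,n,1\}$. Then $x\in V$ for some $V\in\mathfrak V(Q,Q',L)$. So $x'\in Q'\cap f^{-m}(f^n(V))$, which contradicts $x'\in G$.

Thus the continuous map $(x,n)\mapsto f^n(x)$ is injective on $G\times\{0,1,2,\dots\}$. By the Lusin--Souslin theorem \cite[Theorem 15.1 and Corollary 15.2]{Ke}, its image is Borel and its inverse is Borel. Define $\varphi(f^n(x))=\xi(x)$ for $x\in G$ and $n\ge0$, and $\varphi=0$ elsewhere. This is a bounded Borel function, and all its Birkhoff averages at $x\in G$ equal $\xi(x)$.

\smallskip
\emph{Item (2).} Let $O_2,O_3,\dots$ list the interiors of the discs of $\mathfrak D$ contained in $Q_0$, each one infinitely many times. Fix $k\ge2$. By (G2) there are $n_k\ge1$ and a nonempty open set $O_k'\subset O_k$ such that, with $\ell_k=kn_k$,
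$$\dist(f^j(z),\Gamma)<1/k\quad\text{for all }z\in O_k'\text{ and }n_k\le j<\ell_k.$$
Choose an integer $L_k\ge2^k\ell_k/\varepsilon$. As $O_k'$ contains a point with dense orbit, it contains a closed disc $Q$ such that $Q,f(Q),\dots,f^{2L_k}(Q)$ are pairwise disjoint. Let $V_k\subset Q$ be given by (G3) for $Q$, $Q_1$ and $L_k$. Put
$$K=\Gamma\cup\bigcup_{k\ge2}\ \bigcup_{n_k\le j<\ell_k}f^j(V_k).$$
The $k$-th term is compact and lies within distance $1/k$ of $\Gamma$, so $K$ is compact.

For each $k_0$, the set $\bigcup_{k\ge k_0}\interior(V_k)$ is dense in $Q_0$. So a generic $x\in Q_0$ belongs to infinitely many $V_k$. If $x\in V_k$, at least $(1-1/k)\ell_k$ of its first $\ell_k$ iterates are in $K$. Hence $\tau_x(K)=1$.

Now let $x\in Q_1$ be generic. Its orbit misses $\Gamma$. By (G3), for all $k$ and $j<\ell_k$, it does not visit $f^j(V_k)$ at any time $m\le L_k$. By the choice of $Q$, two visits to $f^j(V_k)$ are more than $L_k$ apart. So at most $n/L_k$ of the first $n$ iterates of $x$ lie in $f^j(V_k)$. Therefore
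$$\frac1n\#\{0\le m<n\,;\,f^m(x)\in K\}\le\sum_{k\ge2}\frac{\ell_k}{L_k}\le\varepsilon\quad\text{for every }n\ge1.$$

\smallskip
\emph{Higher dimensions.} For $d>2$, take the product of $f$ with the doubling map of $\TT^{d-2}$. The times at which $f$ connects two nonempty open sets form an infinite set, and the doubling map is topologically mixing. So the product is transitive. Item (2) applies to $K\times\TT^{d-2}$ and $Q_i\times\TT^{d-2}$.
\end{proof}

\subsection{Dimension one and open sets}\label{SecSharp}
A transitive continuous map of the circle or of a compact interval is non-singular. Indeed, it is not constant on any open interval, since a dense orbit would visit that interval twice and would be eventually periodic. So the image of every interval has nonempty interior, and the pre-image of a closed nowhere dense set is nowhere dense. By Pinheiro's theorem, there is no example as in Theorem~\ref{B} in dimension one.

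Theorem~\ref{B} concerns an upper semicontinuous observable. For lower semicontinuous ones, the argument given in \cite{HLT} for continuous functions still works. We include it for completeness.

\begin{Proposition}
Let $f$ be a transitive continuous map of a Polish space and let $\varphi$ be bounded and lower semicontinuous. Then, generically,
$$\varphi^+(x)=\gamma:=\sup\{\varphi^+(y)\,;\,y\text{ has dense forward orbit}\}.$$
In particular, the frequency of visits to any open set is generically constant.
\end{Proposition}

\begin{proof}
For $c<\gamma$, the invariant set
$$\{\varphi^+\ge c\}=\bigcap_{k\ge1}\bigcup_{n\ge k}\Big\{x\,;\,\frac1n\sum_{j=0}^{n-1}\varphi(f^j(x))>c-\frac1k\Big\}$$
is a $G_\delta$ that contains a dense orbit. So it is residual, and $\varphi^+\ge\gamma$ generically. The reverse inequality holds because generic points have dense orbit.
\end{proof}

\section{Appendix}

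\subsection{A differentiable staircase}
Functions as in the next lemma are classical, and their existence follows from the work of Zahorski \cite{Za}. The short proof below uses an averaging estimate of the kind employed by Katznelson and Stromberg \cite{KS}.

\begin{Lemma}\label{LemStair}
There is a function $s:\RR\to[0,1]$ that is differentiable everywhere with bounded derivative, is locally constant on a dense open set, equals $1$ on a neighborhood of $(-\infty,0]$, and vanishes on a neighborhood of $[1,+\infty)$.
\end{Lemma}

\begin{proof}
The integral of $|\cdot-q|^{-1/2}$ over an interval of length $\ell$ is at most $2\sqrt{2\ell}$. Let $t\neq q$ and let $I$ be an interval with endpoint $t$. Considering separately the cases $|I|\le|t-q|/2$ and $|I|>|t-q|/2$, we get
\begin{equation}\label{EqAverage}
\frac1{|I|}\int_I|y-q|^{-1/2}\,dy\le4|t-q|^{-1/2}.
\end{equation}
Let $q_1,q_2,\dots$ list the rational points of $[0,1]$, and put
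$$F(t)=\sum_{k\ge1}2^{-k-2}|t-q_k|^{-1/2}\in(0,+\infty],\qquad u=\max\{1-F,0\}.$$
Then $0\le u\le1$, and $u$ vanishes near each $q_k$. Also $\int_0^1F<1$, so $\int_0^1u>0$.

We claim that $u$ is everywhere the derivative of its primitive. As $F$ is lower semicontinuous, $u$ is upper semicontinuous, and so it is continuous at its zeros. Suppose that $u(t)>0$, so that $F(t)<\infty$. For an interval $I$ with endpoint $t$,
$$\frac1{|I|}\int_I|u(y)-u(t)|\,dy\le\sum_{k\ge1}\frac{2^{-k-2}}{|I|}\int_I\Big||y-q_k|^{-1/2}-|t-q_k|^{-1/2}\Big|\,dy.$$
Each term tends to $0$ as $|I|\to0$. By \eqref{EqAverage}, it is bounded by five times the corresponding term of $F(t)$. The claim follows by dominated convergence.

Define $s(t)=1-\int_0^tu\big/\int_0^1u$ on $[0,1]$, and extend it by $1$ on the left and by $0$ on the right. Since $u$ vanishes near every rational point of $[0,1]$, including $0$ and $1$, this function has all the required properties.
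\end{proof}

\begin{thebibliography}{CCSV}

\bibitem[Ar]{Ar} W. Arveson, \emph{Operator algebras and invariant subspaces}, Ann. of Math. 100 (1974), 433--532.

\bibitem[CCSV]{CCSV} M. Carvalho, V. Coelho, L. Salgado and P. Varandas, \emph{Sensitivity and historic behavior for continuous maps on Baire metric spaces}, arXiv:2111.07215.

\bibitem[CV]{CV} M. Carvalho and P. Varandas, \emph{Genericity of historic behavior for maps and flows}, arXiv:2107.01200.

\bibitem[HLT]{HLT} X. Hou, W. Lin and X. Tian, \emph{Ergodic average of typical orbits and typical functions}, arXiv:2107.00205.

\bibitem[KS]{KS} Y. Katznelson and K. Stromberg, \emph{Everywhere differentiable, nowhere monotone, functions}, Amer. Math. Monthly 81 (1974), 349--354.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem[LPPR]{LPPR} C. Lizana, R. Potrie, E. R. Pujals and W. Ranter, \emph{Robust transitivity and domination for endomorphisms displaying critical points}, arXiv:2106.03291.

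\bibitem[MOS]{MOS} S. Minkov, A. Okunev and I. Shilin, \emph{Attractors with non-invariant interior}, arXiv:2305.08582.

\bibitem[Ox]{Ox} J. C. Oxtoby, \emph{Note on transitive transformations}, Proc. Nat. Acad. Sci. USA 23 (1937), 443--446.

\bibitem[Pi]{Pi} V. Pinheiro, \emph{Ergodic formalism for topological attractors and historic behavior}, arXiv:2107.12498 (revised version).

\bibitem[Wi]{Wi} R. Winkler, \emph{A little topological counterpart of Birkhoff's ergodic theorem}, Unif. Distrib. Theory 5 (2010), 157--162.

\bibitem[Za]{Za} Z. Zahorski, \emph{Sur la premi\`ere d\'eriv\'ee}, Trans. Amer. Math. Soc. 69 (1950), 1--54.

\end{thebibliography}

\end{document}
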